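\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of almost sure Weyl asymptotics for
non-self-adjoint elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordeaux Montrieux and Sj\"ostrand proved that the large eigenvalues of a
complex symmetric elliptic operator on a compact manifold, perturbed by a
Gaussian potential, obey Weyl's law almost surely. We give a short proof of
their theorem, with the same remainder and a slightly weaker condition on the
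variances. It rests on two direct estimates for a finite matrix: wave packets
give its determinant, and subharmonicity in one coefficient of the potential
bounds its smallest singular value.

\medskip
\centerline{\bf R\'esum\'e}
Nous donnons une d\'emonstration courte du th\'eor\`eme de Bordeaux Montrieux
et Sj\"ostrand sur la loi de Weyl presque s\^ure pour les op\'erateurs
elliptiques non-auto-adjoints, avec le m\^eme reste. Elle utilise des paquets
d'ondes et un argument de sous-harmonicit\'e en une seule variable.
\end{abstract}

\tableofcontents

\section{Introduction}\label{int}

The eigenvalues of a non-self-adjoint elliptic operator need not follow Weyl's
law, but a small random perturbation tends to restore it. Hager \cite{Ha}
discovered this for semiclassical operators in dimension one. Hager and
Sj\"ostrand \cite{HaSj} reached all dimensions with non-local perturbations,
and Sj\"ostrand \cite{Sj1,Sj2} then treated random potentials. For the large
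eigenvalues of a fixed operator, almost sure asymptotics were obtained by
Bordeaux Montrieux \cite{Bo} on the circle, and by Bordeaux Montrieux and
Sj\"ostrand \cite{BoSj} on compact manifolds. The book \cite{Sj3} gives an
account of the subject.

The proof in \cite{BoSj} is a reduction to the main theorem of \cite{Sj2}.
That theorem requires an exotic pseudodifferential calculus, Grushin problems,
an iterative construction of one potential for which a determinant is not too
small, and a theorem on the zeros of holomorphic functions of exponential
growth. Bertoni's recent work \cite{Bert} on quantized tori follows the same
strategy. The aim of this paper is to prove the theorems of \cite{BoSj} without
any of these four ingredients. We use no result from the works just mentioned.
The textbook facts that we need are stated below and in Section \ref{sc}.

Fix a smooth compact manifold $X$ of dimension $n$ with a smooth positive
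density $dx$, and write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and the
inner product of $L^2(X,dx)$. We consider an elliptic differential operator
$P^0$ of order $m\ge2$, with smooth coefficients and principal symbol $p$, such
that
\begin{equation}\label{in.1}
p(T^*X)\ne\C,\qquad (P^0)^*\overline u=\overline{P^0u},\quad u\in C^\infty(X).
\end{equation}
An operator $A$ with the second property will be called \emph{complex
symmetric}. An equivalent condition is $\int (Au)v\,dx=\int u(Av)\,dx$.

The potential is built from an orthonormal basis of eigenfunctions,
$\widetilde R\epsilon_j=\mu_j^2\epsilon_j$, $\mu_j>0$, of a strictly positive
self-adjoint elliptic differential operator $\widetilde R$ of order two with
smooth coefficients.\footnote{The order is explicit in \cite{Sj2} and implicit
in \cite{BoSj}, where (\ref{in.2}) is used.} It is classical that for
$\mu\ge1$ and $s\in\R$,
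\begin{equation}\label{in.2}
\#\{j;\ \mu_j\le\mu\}=\cO(\mu^n),\qquad
\|f\|_{H^s}^2\asymp\sum_j\mu_j^{2s}|(f|\epsilon_j)|^2 .
\end{equation}
We put
\[
P^0_\omega=P^0+q_\omega,\qquad q_\omega=\sum_j\alpha_j(\omega)\epsilon_j ,
\]
where the $\alpha_j$ are independent centered complex Gaussian variables with
variances $\sigma_j^2$, and
\begin{equation}\label{in.3}
\mu_j^{-\rho}e^{-\mu_j^\beta}\lesssim\sigma_j\lesssim\mu_j^{-\rho},
\qquad \rho>n,\quad 0\le\beta<\tfrac12 .
\end{equation}
For $n/2<s<\rho-n/2$, (\ref{in.2}) gives
$\mathbf E\|q_\omega\|_{H^s}^2<\infty$. So almost surely $q_\omega$ is bounded,
and then $P^0_\omega$, with domain $H^m(X)$, has discrete spectrum
$\sigma(P^0_\omega)$. Eigenvalues will always be counted with algebraic
multiplicity.

Let $F=\arg p:S^*X\to\R/2\pi\mathbf Z$. For an integer $N_0\ge1$, we say that
$P(\theta,N_0)$ holds if at each point of $F^{-1}(\theta)$ some derivative of
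$F$ of order between $1$ and $N_0$ is non-zero. For
$0\le\theta_1\le\theta_2\le2\pi$ and
$g\in C^\infty([\theta_1,\theta_2];]0,\infty[)$, set
\[
\Gamma_\lambda=\Gamma^g_{\theta_1,\theta_2;0,\lambda}
=\{re^{i\theta};\ \theta_1\le\theta\le\theta_2,\ 0\le r\le\lambda g(\theta)\}.
\]

\begin{theo}\label{in1}
Suppose that $P(\theta_1,N_0)$ and $P(\theta_2,N_0)$ hold, and let
$0<\delta<\frac12-\beta$. There is a constant $C$, and almost surely a finite
$C(\omega)$, such that for all $\lambda\ge1$,
\begin{equation}\label{in.4}
\Big|\#(\sigma(P^0_\omega)\cap\Gamma_\lambda)
-\frac{\vol p^{-1}(\Gamma_\lambda)}{(2\pi)^n}\Big|
\le C(\omega)+C\lambda^{\frac{n-\kappa}m},
\quad \kappa=\frac{\frac12-\beta-\delta}{N_0+1}.
\end{equation}
\end{theo}

This is the case of a single triple in the following uniform statement.

\begin{theo}\label{in2}
Let $\Theta\subset[0,2\pi]$ be compact, and suppose that $P(\theta,N_0)$ holds
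for all $\theta\in\Theta$. Let $\mathcal G$ be a family of triples
$(g,\theta_1,\theta_2)$ as above, with $\theta_1,\theta_2\in\Theta$ and with
$g$, $1/g$, $g'$ uniformly bounded. Let $0<\delta<\frac12-\beta$. There is a
constant $C$, and almost surely a finite $C(\omega)$, such that (\ref{in.4})
holds for all $\lambda\ge1$ and all triples in $\mathcal G$.
\end{theo}

In \cite{BoSj} the lower bound in (\ref{in.3}) has $\mu_j^{\beta/(M+1)}$ in
place of $\mu_j^\beta$, for a certain $M>0$. That condition implies ours, so
the two theorems above contain Theorems 1.1 and 1.2 of \cite{BoSj}.

Here is the plan. After rescaling, the eigenvalues in a dyadic annulus are the
zeros of $\det B(z)$, where $B$ is a complex symmetric matrix of size
$\cO(h^{-n})$ (Section \ref{sc}). Wave packets are approximate eigenvectors of
both $B$ and $B^*$. This determines $\ln|\det B|$, with an error proportional
to the logarithm of the smallest singular value (Section \ref{de}). The main
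point is in Section \ref{sv}. If $B$ has a singular value $\le t$, then for one
of the coefficients $\alpha_j$, the subharmonic function
$\alpha_j\mapsto\ln\det(B^*B+t^2)$ has a Laplacian of order at least $t^{-2}$,
up to a power of $h$. The function itself is only $\cO(h^{-n}\ln\frac1t)$, so
this can happen only on a small set. Green's formula then counts the
eigenvalues (Section \ref{en}).

Several ideas are borrowed. The use of a determinant relative to an invertible
modification of the operator comes from \cite{Ha,HaSj}. The idea of combining
complex symmetry with complex analysis in the $\alpha_j$ is due to Sj\"ostrand
\cite{Sj1}, and the dyadic Borel--Cantelli argument to Bordeaux Montrieux
\cite{Bo}. Passing from singular values to eigenvalues through logarithmic
potentials is Girko's method \cite{Gi}; see \cite{Vo} for a semiclassical use.
The formula for the Laplacian of $\ln\det(B^*B+t^2)$ is familiar in the theory
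of Brown measures, see \cite{HaSc}. Estimating traces by coherent states goes
back to Berezin \cite{Bere} and Lieb \cite{Li}. Proposition \ref{sc2} is an
estimate of Wegner type \cite{We}. For polynomials in random matrices, Han
\cite{Han} also bounds a smallest singular value by varying one coordinate at a
time, using anti-concentration of polynomials. As far as we know, the proof of
Proposition \ref{sc2} and its combination with Proposition \ref{sc1} are new.

From now on we work under the assumptions of Theorem \ref{in2}. The constants
$C$, and those implicit in $\cO$, are not random and are uniform over
$\mathcal G$. We write $\zeta=(y,\eta)$ for points of $T^*X$, $d\zeta$ for the
symplectic volume, and $L(dz)$ for Lebesgue measure on $\C$.

\section{Volume estimates}\label{vo}

Put $W=\{z\in\C;\ \frac12<|z|<3\}$, and let $\mathcal F$ be the family of all
sets
\[
G=\Gamma^g_{\theta_1,\theta_2;0,\lambda}\cap\{1\le|z|<2\},\qquad
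(g,\theta_1,\theta_2)\in\mathcal G,\quad\lambda>0 .
\]

\begin{prop}\label{vo1}
Uniformly for $z\in W$, $G\in\mathcal F$ and $0<r\ll1$,
\begin{gather}
\vol p^{-1}(D(z,r))=\cO(r),\label{vo.1}\\
L(\partial G+D(0,r))=\cO(r),\qquad
\vol p^{-1}(\partial G+D(0,r))=\cO(r^{1/N_0}).\label{vo.2}
\end{gather}
\end{prop}

\begin{proof}
Suppose that a subset of $\{\frac14\le|z|\le4\}$ meets every half-line from $0$
in a set of length $\cO(r)$. Since $p$ is homogeneous and elliptic, polar
coordinates show that its area and the volume of its preimage under $p$ are
$\cO(r)$. This gives (\ref{vo.1}).

The boundary of $G$ lies on the circles $|z|=1,2$, on the rays of arguments
$\theta_1,\theta_2$, and on the curve $\lambda g(\theta)e^{i\theta}$, which
contributes only when $\lambda\asymp1$. So at a point of $\partial G+D(0,r)$,
either $|z|$ is within $\cO(r)$ of $1$, $2$ or $\lambda g(\arg z)$, or $\arg z$
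is within $\cO(r)$ of $\theta_1$ or $\theta_2$. The first case is covered by
the preceding remark. In the second case the area is $\cO(r)$, and it remains
to see that $\{|F-\theta|\le r\}\subset S^*X$ has measure $\cO(r^{1/N_0})$,
uniformly for $\theta\in\Theta$.

The compact set $F^{-1}(\Theta)$ is covered by finitely many small open
coordinate boxes, in each of which $|\partial_1^kF|\ge1/C$ for some
$1\le k\le N_0$. For small $r$ these boxes also cover $\{|F-\theta|\le r\}$. We
apply the classical sublevel set argument. If this set meets a line of a box,
in the first direction, in a set of length $\ell>0$, then it contains $k+1$
points of that line at mutual distances $\ge\ell/(2k+1)$. The divided
difference of $F-\theta$ at these points is $\cO(r\ell^{-k})$, and it is also a
value of $\partial_1^kF/k!$. Hence $\ell=\cO(r^{1/k})$, and Fubini's theorem
concludes the proof.
\end{proof}

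\section{Semiclassical reduction to a matrix}\label{sc}

Choose a Riemannian metric with volume density $dx$, and let $\Delta_X$ be its
Laplacian. For $0<h\ll1$, let $H^s_h$ be the semiclassical Sobolev spaces and
$\Psi^k$ the $h$-pseudodifferential operators with symbols in $S^k_{1,0}$. We
use the following standard facts.
\begin{enumerate}
\item[(a)] (\cite[Chapter 14]{Zw}.) The principal symbol identifies
$\Psi^k/h\Psi^{k-1}$ with $S^k_{1,0}/hS^{k-1}_{1,0}$ and respects products and
adjoints. Elements of $\Psi^k$ are $\cO(1):H_h^{s+k}\to H_h^s$.
\item[(b)] (\cite[Chapter 14]{Zw}.) For $\psi\in C_0^\infty(\R)$, the operator
$\psi(-h^2\Delta_X)$ belongs to $\Psi^{-\infty}$, has principal symbol
$\psi(|\eta|^2)$, and has rank $\cO(h^{-n})$.
\item[(c)] (Weinstein--Aronszajn formula, \cite[Chapter IV, \S6]{Ka}.) Let $T$
be closed, with no spectrum in a disc, and let $K$ be bounded of finite rank.
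If $\det(1-K(T-z)^{-1})$ does not vanish identically in the disc, then its
zeros there are the eigenvalues of $T-K$, with the same multiplicities.
\end{enumerate}

The operator $P=h^mP^0\in\Psi^m$ has principal symbol $p$. Since $p(T^*X)$ is a
closed cone different from $\C$, there is a number $c$ with $|c|=1$ and
$-c^2\notin p(T^*X)$. By compactness and homogeneity,
$|p+c^2\tau|\ge(|p|+\tau)/C$ for all $\tau\ge0$. Take a real
$\psi\in C_0^\infty(\R)$ that is large on a large interval, so that
\[
\widetilde p=p+c^2\psi(|\eta|^2)^2\quad\text{satisfies}\quad
|\widetilde p|\ge5\ \text{ on }T^*X .
\]
Put $Q=c\,\psi(-h^2\Delta_X)$. The range $\cH$ of $Q$ has dimension
$N=\cO(h^{-n})$ and a real orthonormal basis, and $Q$ vanishes on $\cH^\perp$.

Let $|z|\le4$, and let $V$ be a potential with $\|V\|_{L^\infty}\le5h$. Choose
$E\in\Psi^{-m}$ with principal symbol $(\widetilde p-z)^{-1}$. By (a) and (b),
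$E$ is a left and a right inverse of $P+Q^2+V-z:H_h^m\to L^2$, up to errors of
norm $\cO(h)$. So for small $h$,
\begin{equation}\label{sc.1}
R:=(P+Q^2+V-z)^{-1}=E+\cO(h):\ L^2\to H^m_h ,
\end{equation}
uniformly in $z$ and $V$. We introduce
\[
B=B(z,V)=1-QRQ,\qquad
b(\zeta,z)=\frac{p(\zeta)-z}{\widetilde p(\zeta)-z}.
\]
The operator $B$ is uniformly bounded, preserves $\cH$, and is the identity on
$\cH^\perp$. The operators $P$, $V$ and $Q$ are complex symmetric, hence so are
$R$ and $B$. Thus $B|_{\cH}$ is a symmetric $N\times N$ matrix in a real
orthonormal basis. We write $\det B$ for its determinant and
$t_1\le\dots\le t_N$ for its singular values.

Since $\det B=\det(1-Q^2R)$, (c) identifies the zeros of $\det B$ in $D(0,4)$
with the eigenvalues of $P+V$, unless $\det B\equiv0$. Also, $b=1$ for $\zeta$
outside a fixed compact set, and
$\Delta_z\ln|b(\zeta,z)|=2\pi\delta_{p(\zeta)}$ in $D(0,4)$. If
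$\det B\not\equiv0$, Green's formula therefore gives, for
$f\in C_0^\infty(W)$,
\begin{equation}\label{sc.2}
(2\pi h)^n\sum_{z\in\sigma(P+V)}f(z)-\int f(p(\zeta))\,d\zeta
=\frac1{2\pi}\int U(z)\,\Delta f(z)\,L(dz),
\end{equation}
where
\[
U(z)=(2\pi h)^n\ln|\det B(z,V)|-\int\ln|b(\zeta,z)|\,d\zeta .
\]
The next two propositions show that $U$ is small. Put
\[
\Lambda(z)=1+\max_{1\le k\le N}|\ln t_k|\ \in[1,\infty].
\]

\begin{prop}\label{sc1}
Let $0<\nu<1$. For $h$ small, $z\in W$ and $\|V\|_{L^\infty}\le h$, we have
$|U(z)|\le C_\nu h^{\nu/2}\Lambda(z)$.
\end{prop}

\begin{prop}\label{sc2}
Let $\gamma>\beta$, take $V=h^mq_\omega$, and let $\Omega_h$ be the event
$\|V\|_{L^\infty}\le h$. For $h$ small, and for all $z\in W$ and
$0<t\le\frac12$,
\[
\mathbf P(\Omega_h\cap\{t_1\le t\})\le t\exp(h^{-\gamma}).
\]
\end{prop}

\section{The determinant}\label{de}

In this section we prove Proposition \ref{sc1}. Cover $X$ by finitely many
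charts in which $dx$ is Lebesgue measure. (In any chart, replace $x_1$ by a
primitive of the density with respect to $x_1$.) Let $\chi_j\ge0$ be a
subordinate partition of unity. Fix $\varphi\in C_0^\infty(\R^n)$ with $L^2$
norm $1$. For $\zeta=(y,\eta)$ with $y\in\supp\chi_j$, define in the $j$th
chart the unit vector
\[
e_{j,\zeta}(x)=h^{-n/4}\varphi\Big(\frac{x-y}{\sqrt h}\Big)e^{ix\cdot\eta/h}.
\]

\begin{lemma}\label{de1}
For every unit vector $v\in L^2(X)$,
\begin{equation}\label{de.1}
\sum_j\int\chi_j(y)\,|(e_{j,\zeta}|v)|^2\,d\zeta=(2\pi h)^n(1+\cO(\sqrt h)).
\end{equation}
For every $J$ we have, with $e=e_{j,\zeta}$ and $b=b(\zeta,z)$,
\begin{equation}\label{de.2}
\|(B-b)e\|+\|(B^*-\overline b)e\|\le C_J\sqrt h\,\langle\eta\rangle^{-J}.
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's formula in $\eta$, the $j$th term in (\ref{de.1}) equals
\[
(2\pi h)^n\iint|v(x)|^2\chi_j(y)\,h^{-n/2}
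\Big|\varphi\Big(\frac{x-y}{\sqrt h}\Big)\Big|^2dy\,dx .
\]
The integral in $y$ produces the factor $\chi_j(x)+\cO(\sqrt h)$, and
(\ref{de.1}) follows.

Next we recall why every $A\in\Psi^{-\infty}$, with principal symbol $a$,
satisfies
\begin{equation}\label{de.3}
\|(A-a(\zeta))e\|=\cO(\sqrt h\,\langle\eta\rangle^{-J}).
\end{equation}
On functions supported near $\supp\chi_j$, $A$ acts as $a_h(x,hD)$ plus a
remainder which is $\cO(h^\infty):H_h^{-J}\to L^2$. Here $a_h$ is bounded in
$\mathcal S(\R^{2n})$ and
$a_h(\zeta)=a(\zeta)+\cO(h\langle\eta\rangle^{-J})$. The remainder is harmless,
since $\|e\|_{H_h^{-J}}=\cO(\langle\eta\rangle^{-J})$. The substitution
$x=y+\sqrt h\,x'$ gives
\[
\|(a_h(x,hD)-a(\zeta))e\|=\|\widetilde a(x',D_{x'})\varphi\|,\qquad
\widetilde a(Z)=a_h(\zeta+\sqrt hZ)-a(\zeta).
\]
By the mean value theorem and Peetre's inequality, $\widetilde a$ and all its
derivatives are
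$\cO(\sqrt h\,\langle\eta\rangle^{-J}\langle Z\rangle^{J+1})$. As $\varphi$ is
a fixed Schwartz function, this proves (\ref{de.3}).

Now write $B=1-QEQ-Q(R-E)Q$. The operator $QEQ\in\Psi^{-\infty}$ has principal
symbol $1-b$, so (\ref{de.3}) applies to it. By (\ref{sc.1}) and (\ref{de.3})
for $Q$, we have $\|Q(R-E)Qe\|\le Ch\|Qe\|=\cO(h\langle\eta\rangle^{-J})$. The
same argument applies to $B^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sc1}]
We may assume $\Lambda<\infty$. Put $t_k=1$ for $k>N$, and choose orthonormal
bases $(v_k)$, $(v_k')$ of $L^2(X)$ with $Bv_k=t_kv_k'$ and $B^*v_k'=t_kv_k$.
For $e=e_{j,\zeta}$ let $a_k=(e|v_k)$ and $a_k'=(e|v_k')$. Then
\[
\big(\,((B-b)e|v_k'),\ ((B^*-\overline b)e|v_k)\,\big)
=t_k(a_k,a_k')-(ba_k',\overline ba_k).
\]
By the triangle inequality in $\C^2$, this vector has norm at least
$\big|t_k-|b|\big|\,|a_k|$. Summing the squares and using (\ref{de.2}), we get
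\begin{equation}\label{de.4}
\sum_k|a_k|^2\,\big|t_k-|b|\big|^2\le C_Jh\langle\eta\rangle^{-2J},
\qquad\sum_k|a_k|^2=1 .
\end{equation}
For real $\tau$ we have
\[
\frac{|\tau|}{1+|\tau|}\le1-e^{-|\tau|}\le\min(1,|e^\tau-1|)
\le|e^\tau-1|^\nu .
\]
When $b\ne0$, we take $\tau=\ln(t_k/|b|)$ and obtain
\[
\big|\ln t_k-\ln|b|\big|\le
\Lambda\,\frac{1+\big|\ln|b|\big|}{|b|^\nu}\,\big|t_k-|b|\big|^\nu .
\]
H\"older's inequality and (\ref{de.4}), with $J\nu\ge n+1$, now give
\begin{equation}\label{de.5}
\Big|\sum_{k=1}^N|(e_{j,\zeta}|v_k)|^2\ln t_k-\ln|b|\Big|
\le C\Lambda h^{\nu/2}\,\frac{1+\big|\ln|b|\big|}{|b|^\nu}\,
\langle\eta\rangle^{-n-1}.
\end{equation}

Multiply by $\chi_j(y)$, integrate in $\zeta$ and sum over $j$. We have $b=1$
outside a fixed compact set, and $|b|\asymp|p-z|$ on that set. By (\ref{vo.1}),
$b\ne0$ almost everywhere and, since $\nu<1$, the right hand side contributes
$\cO(\Lambda h^{\nu/2})$. By (\ref{de.1}), the sum over $k$ contributes
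\[
(2\pi h)^n\sum_{k=1}^N(1+\cO(\sqrt h))\ln t_k
=(2\pi h)^n\ln|\det B|+\cO(\sqrt h\,\Lambda).
\]
The term $\ln|b|$ contributes $\int\ln|b|\,d\zeta$, and the proposition
follows.
\end{proof}

\section{The smallest singular value}\label{sv}

Proposition \ref{sc2} will follow from two lemmas. The first one concerns
matrices only.

\begin{lemma}\label{sv1}
Let $B(w)$, $w\in D(0,2)$, be a holomorphic family of complex symmetric
$N\times N$ matrices of norm $\le C_0$. Let $0<t\le\frac12$ and $a>0$. Let $Y$
be the set of $w$ with $|w|\le1$ for which some unit vector $v$ satisfies
\[
\|B(w)v\|\le t,\qquad|(B'(w)v|\overline v)|\ge a .
\]
Then $L(Y)\le CNt/a^2$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Put $S=B^*B+t^2$, $T=BB^*+t^2$ and $\Phi=\ln\det S$, so that
$|\Phi|\le CN\ln\frac1t$. We have $\partial_w\Phi=\tr(S^{-1}B^*B')$.
Differentiating again and using $1-BS^{-1}B^*=t^2T^{-1}$, we find
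\[
\Delta\Phi=4\tr\big(S^{-1}B'^*(1-BS^{-1}B^*)B'\big)
=4t^2\|T^{-1/2}B'S^{-1/2}\|_{\mathrm{HS}}^2\ge0 .
\]
Let $w\in Y$. By symmetry $\|B^*\overline v\|=\|Bv\|\le t$, so both $S^{1/2}v$
and $T^{1/2}\overline v$ have norm $\le\sqrt2\,t$. Hence
\[
a\le|(B'v|\overline v)|\le2t^2\|T^{-1/2}B'S^{-1/2}\|,
\]
and $\Delta\Phi\ge a^2/t^2$ on $Y$. Fix $0\le\chi\in C_0^\infty(D(0,2))$, equal
to $1$ for $|w|\le1$. Then
\[
\frac{a^2}{t^2}L(Y)\le\int\chi\,\Delta\Phi\,L(dw)
=\int\Phi\,\Delta\chi\,L(dw)\le CN\ln\frac1t\le\frac{CN}t .\qedhere
\]
\end{proof}

The second lemma says that the square of a function oscillating at scale $h$
has a Fourier coefficient of polynomial size, at a frequency not much larger
than $1/h$.

\begin{lemma}\label{sv2}
Let $s>1$ and $C_0>0$. There is $K$ such that the following holds for $h$
small. If $\|u\|\ge1/C_0$ and $\|u\|_{H_h^1}\le C_0$, then for some $j$,
\[
\mu_j\le h^{-s}\quad\text{and}\quad\Big|\int\epsilon_ju^2\,dx\Big|\ge h^K .
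\]
\end{lemma}

\begin{proof}
Fix an integer $k$ with $s(k-n)>k$. For $0<\tau\le1$ and $f\in W^{1,1}(X)$,
\begin{equation}\label{sv.1}
\|f\|_{L^1}\le C\tau\|f\|_{W^{1,1}}+C\tau^{-k}\|f\|_{H^{-k}} .
\end{equation}
Indeed, by a partition of unity we may take $f$ supported in a fixed ball of
$\R^n$. If $f_\tau$ is its mollification at scale $\tau$, then
$\|f-f_\tau\|_{L^1}\le C\tau\|\nabla f\|_{L^1}$ and
$\|f_\tau\|_{L^1}\le C\|f_\tau\|_{L^2}\le C\tau^{-k}\|f\|_{H^{-k}}$.

Take $f=\overline u^{\,2}$. Then $\|f\|_{L^1}=\|u\|^2\asymp1$ and
$\|f\|_{W^{1,1}}=\cO(1/h)$. With $\tau$ a small multiple of $h$, (\ref{sv.1})
and (\ref{in.2}) give
\[
\sum_j\mu_j^{-2k}c_j^2\ge h^{2k}/C,\qquad
c_j:=|(f|\epsilon_j)|=\Big|\int\epsilon_ju^2\,dx\Big| .
\]
Since $L^1\subset H^{-n}$, we also have $\sum\mu_j^{-2n}c_j^2=\cO(1)$. The
terms with $\mu_j>h^{-s}$ in the displayed sum therefore contribute only
$\cO(h^{2s(k-n)})=o(h^{2k})$. As $\sum\mu_j^{-2k}<\infty$, one of the other
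indices has $c_j\ge h^k/C$, and we can take $K=k+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sc2}]
Choose $s>1$ with $s\beta<\gamma$. The derivative of $B$ with respect to $V$ in
the direction $\epsilon_j$ is $B_j=QR\epsilon_jRQ$.

Suppose that $\Omega_h$ holds and $t_1\le t$. Take a unit vector $v\in\cH$ with
$\|Bv\|\le t$, and put $u=RQv$. Then $\|u\|_{H_h^1}=\cO(1)$ by (\ref{sc.1}),
and $\|u\|\ge1/C$ because $Qu=v-Bv$ has norm $\ge\frac12$. Since $Q$ and $R$
are complex symmetric,
\[
(B_jv|\overline v)=\int(QR\epsilon_ju)\,v\,dx=\int\epsilon_ju^2\,dx .
\]
By Lemma \ref{sv2}, for some $j$ with $\mu_j\le h^{-s}$ the following event
occurs:
\[
\mathcal A_j=\Omega_h\cap\{\exists v\in\cH;\ \|v\|=1,\ \|Bv\|\le t,\
|(B_jv|\overline v)|\ge h^K\}.
\]

To estimate $\mathbf P(\mathcal A_j)$, freeze all the coefficients except
$\alpha_j$. We may assume that some value of $\alpha_j$ gives a potential $V_0$
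with $\|V_0\|_{L^\infty}\le h$, since otherwise the conditional probability is
zero. Write the potentials obtained by varying $\alpha_j$ as
\[
V=V_0+w\,d_j\epsilon_j,\qquad w\in\C,\quad d_j=2h/\|\epsilon_j\|_{L^\infty}.
\]
On $\Omega_h$ we have $|w|\le1$. For $|w|<2$ we have $\|V\|_{L^\infty}\le5h$,
so $B|_{\cH}$ is defined, uniformly bounded and holomorphic in $w$, with
derivative $d_jB_j$. By Lemma \ref{sv1} with $a=d_jh^K$, the values of $w$
corresponding to $\mathcal A_j$ form a set of area $\le CNt\,d_j^{-2}h^{-2K}$.
Now $\alpha_j$ equals $h^{-m}d_jw$ plus a constant, is independent of the
frozen coefficients, and has a density bounded by $C\sigma_j^{-2}$. Hence
\[
\mathbf P(\mathcal A_j)\le Ct\,h^{-n-2K-2m}\sigma_j^{-2}.
\]
By (\ref{in.2}) and (\ref{in.3}), the sum of these bounds over
$\mu_j\le h^{-s}$ is at most $t\,h^{-C}\exp(2h^{-s\beta})$. For $h$ small this
is $\le t\exp(h^{-\gamma})$.
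\end{proof}

\section{End of the proof}\label{en}

We prove Theorem \ref{in2}. Take $V=h^mq_\omega$, and fix
\[
\gamma=\beta+\frac\delta4,\qquad\nu=1-\frac\delta2,\qquad\ell=\frac4\delta .
\]
Since $B$ is bounded, $\Lambda\le C+\max(0,\ln(1/t_1))$. So for $z\in W$ and
$\tau\ge0$, Proposition \ref{sc2} gives
\[
\mathbf P\big(\Omega_h\cap\{\Lambda(z)>C+h^{-\gamma}+\tau\}\big)\le e^{-\tau},
\]
and therefore $\mathbf E(1_{\Omega_h}\Lambda(z)^\ell)\le Ch^{-\gamma\ell}$.
Integrating over $W$ and using Markov's inequality, we get
\[
\mathbf P\big(\Omega_h\cap\{\|\Lambda\|_{L^\ell(W)}>h^{-\beta-\delta/2}\}\big)
\le Ch^{\ell\delta/4}=Ch .
\]
These probabilities are summable along the sequence $h=h_k=2^{-k/m}$. Moreover,
almost surely $\Omega_{h_k}$ holds for all large $k$, because $q_\omega$ is
bounded and $m\ge2$. By the Borel--Cantelli lemma and Proposition \ref{sc1},
almost surely there is $k_0(\omega)$ such that
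\begin{equation}\label{en.1}
\|U\|_{L^\ell(W)}\le Ch^{\frac12-\beta-\frac{3\delta}4},\qquad
h=h_k,\quad k\ge k_0(\omega).
\end{equation}
In particular $\det B\not\equiv0$, so (\ref{sc.2}) applies. No domain enters in
(\ref{en.1}), and the rest of the argument is deterministic.

Let $G\in\mathcal F$, and put $r=h^{\kappa N_0}\ge h$. Mollify, at scale $r/4$,
the characteristic functions of $G\setminus(\partial G+D(0,r/2))$ and of
$G\cup(\partial G+D(0,r/2))$. For small $h$ we obtain $f_\pm\in C_0^\infty(W)$
with
\[
0\le f_-\le1_G\le f_+\le1,\qquad|\Delta f_\pm|\le Cr^{-2},
\]
and with $f_\pm=1_G$, $\Delta f_\pm=0$ outside $\partial G+D(0,r)$. If $\ell'$
is the exponent conjugate to $\ell$, (\ref{vo.2}) gives
\begin{gather*}
\Big|\int f_\pm(p(\zeta))\,d\zeta-\vol p^{-1}(G)\Big|
\le Cr^{1/N_0}=Ch^\kappa,\\
\|\Delta f_\pm\|_{L^{\ell'}}\le Cr^{-1-1/\ell}\le Cr^{-1}h^{-\delta/4}.
\end{gather*}
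By H\"older's inequality and (\ref{en.1}), the right hand side of (\ref{sc.2})
for $f=f_\pm$ is $\cO(r^{-1}h^{\frac12-\beta-\delta})=\cO(h^\kappa)$. The
number of eigenvalues in $G$ lies between the sums of $f_-$ and of $f_+$ over
the spectrum, so
\begin{equation}\label{en.2}
\Big|\#(\sigma(h^mP^0_\omega)\cap G)-\frac{\vol p^{-1}(G)}{(2\pi h)^n}\Big|
\le Ch^{\kappa-n}
\end{equation}
for all $G\in\mathcal F$ and all $h=h_k$ with $k\ge k_0(\omega)$.

Finally, let $\lambda\ge1$ and $(g,\theta_1,\theta_2)\in\mathcal G$. The set
$\Gamma_\lambda\cap\{2^k\le|z|<2^{k+1}\}$ equals $h_k^{-m}G$ for some
$G\in\mathcal F$, and it is empty unless $2^k\le C\lambda$. By homogeneity,
$\vol p^{-1}(h^{-m}G)=h^{-n}\vol p^{-1}(G)$. Thus (\ref{en.2}) shows that, for
$k\ge k_0(\omega)$, this set contributes at most $C2^{k(n-\kappa)/m}$ to the
left hand side of (\ref{in.4}). Since $\kappa<n$, these contributions add up to
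at most $C\lambda^{(n-\kappa)/m}$. The disc $|z|<2^{k_0(\omega)}$ contains
finitely many eigenvalues and its preimage under $p$ has finite volume. It
contributes at most a constant $C(\omega)$, independent of $\lambda$ and of the
triple. This proves Theorem \ref{in2}, and with it Theorem \ref{in1}.
\hfill$\Box$

\end{document}
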